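# Two involutions and a unit count: an elementary proof of a theorem of Coates, Li and Li

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q\equiv7\pmod{16}$ be prime and let $J$ be the splitting field of $x^4+q$. Coates, J. Li and Y. Li proved that the split-prime $2$-adic Iwasawa modules of $J$ are free of rank one over $\mathbb Z_2$. We give a short proof from quadratic reciprocity, Dirichlet's unit theorem and elementary Galois theory. It avoids Greenberg's theorem on finite submodules, on which both earlier proofs depend.

## 1. Introduction

Let $q\equiv 7\pmod{16}$ be prime and put $K=\mathbb Q(\sqrt{-q})$. Write $2\mathcal O_K=\mathfrak p\mathfrak p^*$, where $\mathfrak p$ is **either** prime above $2$, and let $\mathfrak q$ be the prime above $q$. An extension of fields containing $K$ is *$\mathfrak p$-ramified* if it is unramified outside the primes above $\mathfrak p$.

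Let $K_\infty$ be the $\mathfrak p$-ramified $\mathbb Z_2$-extension of $K$. For a finite extension $R/K$, put $R_\infty=RK_\infty$. Let $X(R_\infty)$ be the Galois group of the maximal abelian $\mathfrak p$-ramified pro-$2$ extension of $R_\infty$. Finally, let $J$ be the splitting field of $x^4+q$, and let $\Omega$ be the maximal $\mathfrak p$-ramified pro-$2$ extension of $J$.

**Theorem.** *We have $X(J_\infty)\cong\mathbb Z_2$. More precisely, $\operatorname{Gal}(\Omega/K_\infty)$ is the infinite pro-dihedral group $\mathbb Z_2\rtimes\{\pm1\}$, and $X(J_\infty)=\operatorname{Gal}(\Omega/J_\infty)$ is its subgroup $2\mathbb Z_2$.*

Since $\mathfrak p$ is either prime above $2$, this contains both assertions of the main theorem of Coates, Li and Li [CLL, Theorem 1.1].

### Previous proofs

The original proof [CLL] uses the vanishing of $X(F_\infty)$ for a quartic subfield $F\subset J$, due to Coates and Y. Li [CL]. It also needs the parity of the class number of $F$, an estimate for the $2$-adic logarithm of a fundamental unit of $F$, and the Coates–Wiles index formula extended to $p=2$. It concludes with Greenberg's theorem [Gr] that $X(J_\infty)$ has no nonzero finite Iwasawa submodule.

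The simplest earlier proof I know is due to J. Li [Li], who obtains the result as a case of a formula for a family of quadratic twists. He determines the modules of the three quadratic extensions of $K$ in $J$, then combines them by a character decomposition. This removes the logarithms and the index formula, and his ray class group computation can be omitted in the untwisted case. Greenberg's theorem remains essential to his proof: it turns a nonzero module into one of positive rank, and it gives freeness. He also quotes from [CLL] the inertness of $\mathfrak q$ and $\mathfrak p^*$ in $K_\infty$, which is proved there by class field theory over $K$ and $\mathbb Q(\sqrt{-2q})$.

The general Kida-type formulas of [Ka] assume that $p$ is odd.

### What is new

The proof below has three steps.

1. The equation $t^2+qy^2=2^{m+2}$ shows directly that $\mathfrak q$ and $\mathfrak p^*$ are inert in $K_\infty$.
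2. Hence $\operatorname{Gal}(\Omega/K_\infty)$ is generated by two involutions, which makes $X(J_\infty)$ procyclic.
3. If $X(J_\infty)$ were finite, a count of $S$-units would show that a tame decomposition group needs three generators, which is impossible.

Step 2 replaces the Nakayama arguments and the separate treatment of subfields. Step 3 replaces both the nonvanishing argument and Greenberg's theorem. We use no cohomology, no theory of Iwasawa modules, and no result of the papers just cited. Class field theory enters only through the existence of $K_\infty$, which the statement presupposes.

Several ingredients have precedents. Bounding these modules by inertia groups is the method of [CC], [CL] and [CLL]. Applying it to the nonabelian group is suggested by arithmetic analogues of Riemann's existence theorem, as in [Wi]. The congruence modulo $16$ in Step 1 adapts an argument applied to $x^2-qy^2=2$ in [CLL, Proposition 2.2]. Lemma 3 is a count of the kind classical in the theory of primary numbers [He, Chapter VIII].

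## 2. Preliminaries

All extensions of $K$ are totally complex, so infinite places never ramify. Generation of profinite groups is meant topologically.

We use Kummer theory, the basic properties of decomposition and inertia groups, reciprocity for Jacobi symbols, Dirichlet's $S$-unit theorem, and Gauss's theorem that the class number $h$ of $K$ is odd. We also use three standard facts.

**(A)** In a pro-$2$ group, every proper closed subgroup lies in an open subgroup of index $2$, and every proper open subgroup is strictly contained in its normalizer. Both statements reduce to the case of finite $2$-groups.

**(B)** If $L$ is the maximal $\mathfrak p$-ramified pro-$2$ extension of a field $k\supseteq K$, then $L$ has no nontrivial $\mathfrak p$-ramified pro-$2$ extension. Indeed, the Galois closure over $k$ of such an extension would again be pro-$2$ and $\mathfrak p$-ramified.

**(C)** For $u\in\mathbb Z_2^\times$, the extension $\mathbb Q_2(\sqrt u)/\mathbb Q_2$ is ramified exactly when $u\equiv3\pmod 4$. It is unramified of degree $2$ when $u\equiv5\pmod8$.

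The completion of $K$ at $\mathfrak p^*$ is $\mathbb Q_2$. Choose the sign of $\rho=\sqrt{-q}$ so that $\rho\equiv1\pmod{\mathfrak p^{*2}}$, and put
$$F=K(\sqrt\rho),\qquad D=K(\sqrt{-1}).$$
Then $J=FD$. By (C), the only prime other than $\mathfrak p$ that ramifies in $F/K$ is $\mathfrak q$, and the only one that ramifies in $D/K$ is $\mathfrak p^*$. Therefore:

**(R)** The extension $J/K$ is biquadratic. Away from $\mathfrak p$, it ramifies exactly at $\mathfrak q$ and $\mathfrak p^*$, each with ramification index $2$.

## 3. Step 1: two inert primes

**Lemma 1.** *The primes $\mathfrak q$ and $\mathfrak p^*$ are inert in $K_\infty$, and $K_\infty$ has no $\mathfrak p$-ramified quadratic extension.*

*Proof.* Put $m=3h$, an odd integer $\ge3$. Write $\mathfrak p^m=(\pi)$, where $\pi=(t+y\rho)/2$ with $t,y\in\mathbb Z$. Then
$$t^2+qy^2=2^{m+2},\qquad t=\pi+\bar\pi\equiv\pi\pmod{\mathfrak p^{*3}}.\tag{1}$$
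In particular, $t$ and $y$ are odd. By (1), $2$ is a square modulo every prime factor of $y$, so $y\equiv\pm1\pmod8$. Hence $y^2\equiv1\pmod{16}$ and
$$t^2\equiv-q\equiv9\pmod{16}.$$
After changing the sign of $\pi$ if necessary, we have $t\equiv5\pmod8$. By (1) and (C), the extension $K(\sqrt\pi)/K$ is $\mathfrak p$-ramified and $\mathfrak p^*$ is inert in it.

The prime $\mathfrak q$ is also inert in it. Indeed, $2\pi\equiv t\pmod{\mathfrak q}$ and $2$ is a square modulo $q$, while reciprocity and (1) give
$$\Big(\frac tq\Big)=\Big(\frac q{|t|}\Big)=\Big(\frac2{|t|}\Big)=-1.$$

Now let $K(\sqrt\beta)/K$ be any $\mathfrak p$-ramified quadratic extension. Then $(\beta)=\mathfrak p^e\mathfrak a^2$ for some integer $e$ and fractional ideal $\mathfrak a$. Taking $m$-th powers shows that $\beta$ equals $-1$, $-\pi$ or $\pi$ up to a square. The first two choices ramify at $\mathfrak p^*$ by (C). So $K(\sqrt\pi)$ is the only $\mathfrak p$-ramified quadratic extension of $K$.

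The Galois group of the maximal $\mathfrak p$-ramified pro-$2$ extension of $K$ thus has exactly one open subgroup of index $2$. By (A), it is procyclic. It surjects onto $\operatorname{Gal}(K_\infty/K)\cong\mathbb Z_2$, so that maximal extension is $K_\infty$. The second assertion now follows from (B).

Finally, the Frobenius elements of $\mathfrak q$ and $\mathfrak p^*$ act nontrivially on the first layer $K(\sqrt\pi)$. Each therefore generates $\operatorname{Gal}(K_\infty/K)$. ∎

## 4. Step 2: two involutions

By its maximality, $\Omega$ is Galois over $K$. Consider the pro-$2$ groups
$$G=\operatorname{Gal}(\Omega/K)\ \supset\ H=\operatorname{Gal}(\Omega/K_\infty)\ \supset\ X=\operatorname{Gal}(\Omega/J_\infty).$$
The elements $-1,\rho,\pi$ are independent modulo squares in $K$, as one sees from their valuations at $\mathfrak q$ and $\mathfrak p$ and from $\sqrt{-1}\notin K$. Hence $J\cap K_\infty=K$, and
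$$\operatorname{Gal}(J(\sqrt\pi)/K)\cong(\mathbb Z/2)^3,\qquad H/X\cong(\mathbb Z/2)^2.\tag{2}$$

Fix primes $\mathfrak Q$ and $\mathfrak P^*$ of $\Omega$ above $\mathfrak q$ and $\mathfrak p^*$. Since $\Omega/J$ is $\mathfrak p$-ramified, (R) shows that their inertia groups in $G$ have order $2$. Call them $\langle a\rangle$ and $\langle b\rangle$, respectively. They lie in $H$, because $K_\infty/K$ is $\mathfrak p$-ramified. Let $C$ be the closed subgroup generated by $ab$, and let $C^2$ be its subgroup of squares.

**Proposition 2.** *We have $H=C\cup Ca$ and $X=C^2$. In particular, $X(J_\infty)=X$, and this group is procyclic.*

*Proof.* Suppose that $a$ and $b$ do not generate $H$. By (A), they lie in an open subgroup $H'$ of index $2$. By Lemma 1, $K_\infty$ has just one prime above each of $\mathfrak q$ and $\mathfrak p^*$. So every nontrivial inertia group away from $\mathfrak p$ is conjugate in $H$ to $\langle a\rangle$ or $\langle b\rangle$. As $H'$ is normal in $H$, it contains all these groups. Its fixed field is then a $\mathfrak p$-ramified quadratic extension of $K_\infty$, contrary to Lemma 1.

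Thus $a$ and $b$ generate $H$. Since $a(ab)a^{-1}=(ab)^{-1}$, we get $H=C\cup Ca$, and so $[H:C^2]\le4$. By (2), $X$ contains $C^2$ and has index $4$ in $H$. Hence $X=C^2$.

In particular, $\Omega/J_\infty$ is abelian. By (B), $\Omega$ contains every $\mathfrak p$-ramified pro-$2$ extension of $J_\infty$. Therefore $X(J_\infty)=X$. ∎

## 5. Step 3: a unit count

**Lemma 3.** *Let $k/K$ be a finite extension. Let $S$ be a finite set of finite primes of $k$ containing all primes above $\mathfrak p$ and none above $\mathfrak p^*$. Then there is an extension $N/k$, unramified outside $S$, with Galois group $(\mathbb Z/2)^r$ for some $r\ge|S|$.*

*Proof.* Put $d=[k:K]$, and let $E$ be the group of $S$-units of $k$. The field $k$ has $d$ infinite places, so $E$ has rank $d-1+|S|$. Its torsion subgroup is cyclic of even order. Thus
$$|E/E^2|=2^{d+|S|}.$$

Put $\mathfrak m=\mathfrak p^*\mathcal O_k$ and $U=(\mathcal O_k/\mathfrak m^2)^\times$. At each prime $w\mid\mathfrak m$, the completed valuation ring $\mathcal O_w$ satisfies $\mathfrak m\mathcal O_w=2\mathcal O_w$. If $4$ divides $(x-1)(x+1)$ in $\mathcal O_w$, then $2$ divides one factor, and hence both. So every element of the kernel of squaring on $U$ is congruent to $1$ modulo $\mathfrak m$. As $U$ is finite, this kernel has order $|U/U^2|$, whence
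$$|U/U^2|\le|\mathfrak m/\mathfrak m^2|=2^d.$$

The kernel $V$ of $E/E^2\to U/U^2$ therefore has order $2^r$ with $r\ge|S|$. Since $E/E^2$ embeds in $k^\times/k^{\times2}$, the field $N=k(\sqrt V)$ has Galois group $(\mathbb Z/2)^r$ over $k$. It is unramified at odd primes outside $S$, because it is generated by square roots of $S$-units.

It remains to check the primes $w\mid\mathfrak m$. A representative $u$ of a class in $V$ has the form $x^2(1+4z)$, with $x\in\mathcal O_w^\times$ and $z\in\mathcal O_w$. Then $k_w(\sqrt u)$ is the splitting field of $T^2-T-z$. This polynomial is separable modulo $w$, so $w$ is unramified in $N$. ∎

**Proposition 4.** *The group $X$ is infinite.*

*Proof.* Let $Z\subset G$ be the decomposition group of $\mathfrak Q$, and let $k$ be its fixed field. The group $Z$ is generated by two elements, namely $a$ and a lift of Frobenius. By (2), $G$ needs at least three generators. Hence $Z\ne G$.

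Suppose that $X$ is finite, so that $H$ is finite. As $\mathfrak q$ is inert in $K_\infty$, we have $G=ZH$. Thus $Z$ is open and $k$ is a number field.

By (A), some $g\in G\setminus Z$ normalizes $Z$. Then $\mathfrak Q$ and $g\mathfrak Q$ are distinct primes with the same decomposition field $k$. Let $v$ and $v'$ be the primes of $k$ below them. Both are unramified over $K$, and $v\ne v'$ because $\mathfrak Q$ is the only prime of $\Omega$ above $v$.

Apply Lemma 3 to
$$S=\{v,v'\}\cup\{\text{primes of $k$ above }\mathfrak p\}.$$
We obtain an extension $N/k$, unramified outside $S$, with group $(\mathbb Z/2)^r$ and $r\ge3$.

We claim that $N\subset\Omega$. The extension $N(\sqrt\rho)/k$ is abelian of exponent $2$. Its inertia groups at $v$ and $v'$ are tame, hence cyclic, hence of order at most $2$. But $v$ and $v'$ already ramify in $k(\sqrt\rho)$, since $\rho$ is a uniformizer at both. It follows that $N(\sqrt\rho)/k(\sqrt\rho)$ is $\mathfrak p$-ramified. Since $k(\sqrt\rho)\subset\Omega$, the claim follows from (B).

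Thus the two-generator group $Z=\operatorname{Gal}(\Omega/k)$ surjects onto $(\mathbb Z/2)^3$, a contradiction. ∎

**Proof of the Theorem.** By Propositions 2 and 4, $C$ is an infinite procyclic pro-$2$ group, so $C\cong\mathbb Z_2$. The involution $a$ acts on $C$ by inversion, so $H=C\rtimes\langle a\rangle\cong\mathbb Z_2\rtimes\{\pm1\}$. Finally, $X(J_\infty)=C^2\cong\mathbb Z_2$. ∎

## 6. The quadratic subextensions

The modules of the three quadratic subextensions of $J/K$, which are inputs to the proof in [Li], can now be read off. Put $F'=K(\sqrt{-\rho})$.

**Corollary** (cf. [CL], [CLL], [Li]). *We have $X(D_\infty)=X(F_\infty)=0$ and $X(F'_\infty)\cong\mathbb Z_2$.*

*Proof.* Let $R$ be $D$, $F$ or $F'$. By (B), $X(R_\infty)$ is the largest abelian quotient of $\operatorname{Gal}(\Omega/R_\infty)$ in which all inertia groups away from $\mathfrak p$ become trivial.

The element $a$ fixes $D$, the element $b$ fixes $F$, and $(ab)^2$ generates $X$. So $\operatorname{Gal}(\Omega/D_\infty)$ is generated by $a$ and $bab$, and $\operatorname{Gal}(\Omega/F_\infty)$ is generated by $b$ and $aba$. These are all inertia elements away from $\mathfrak p$, which gives the two vanishing statements.

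The remaining subgroup of index $2$ in $H$ is $\operatorname{Gal}(\Omega/F'_\infty)=C\cong\mathbb Z_2$. It is torsion-free, so it contains no nontrivial inertia group away from $\mathfrak p$. ∎

The Theorem, Lemma 1 and the Corollary supply the Iwasawa-theoretic input from which [CLL, §4] deduces its descent theorem for Gross's abelian variety [CLL, Theorem 1.2]. The separate Theorems 1.3–1.5 of [CLL] and the formula for general twists in [Li] are not reproved here.
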